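\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathscr P}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sU}{\mathscr U}
\newcommand{\sC}{\mathscr C}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title{Polyhedral complexes of every dimension and the Artin fan}
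\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We show that every connected weighted rational polyhedral complex of dimension $d$, balanced or not, is the tropicalization of a smooth projective $d$-fold mapping to a toric Artin fan, in any characteristic. The tropicalization map can be chosen to have a continuous section over the $1$-skeleton, but in general not over the $2$-skeleton.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$, complete for a nontrivial valuation $\nu$, with valuation ring $R$, residue field $k$, and value group $\Gamma\subset\RR$. The characteristics of $K$ and $k$ are arbitrary. Let $T$ be a torus with character lattice $M$ and cocharacter lattice $N$. The map $\trop:T^{\an}\to N_\RR$ carries a $d$-dimensional subvariety of $T$ to a connected, weighted, balanced polyhedral complex of dimension $d$. Not every such complex is obtained in this way. Superabundant curves give counterexamples in dimension one~\cite{Sp}, and in higher dimension there are Bergman fans that cannot be realized with any weights~\cite{JYu}.

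The problem changes when the target is replaced by the \emph{Artin fan} $\cA(\Delta)=[X(\Delta)/T]$ of a proper toric variety. Ulirsch~\cite{U} identified the space underlying its generic fiber $[X(\Delta)^{\an}/T^{\an}_\circ]$ with the extended tropicalization $N(\Delta)$ of $X(\Delta)$. Ranganathan~\cite{R1}, following a suggestion of Abramovich, then proved that every connected balanced complex of dimension one is the image of a smooth curve mapping to this stack, over a suitable valued extension of $\mathbb C$. See also~\cite{R2}. This note is about the natural sequel.

\begin{question}
Is every weighted polyhedral complex of dimension $d$ the tropicalization of a smooth projective variety of dimension $d$ mapping to an Artin fan?
\end{question}

\noindent
The argument for curves builds a nodal curve with the given dual graph and smooths it, using the logarithmic smoothness of the space of maps to the Artin fan~\cite{AW}. That strategy breaks down for surfaces. Koll\'ar showed that every finite simplicial complex is the dual complex of a simple normal crossings divisor~\cite{Kol}, but the divisor cannot always be a fiber of a degeneration. Indeed, Cartwright proved that a closed surface of negative Euler characteristic is never the dual complex of a strictly semistable degeneration of surfaces~\cite{Car}.

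We show that the answer is nevertheless positive for connected complexes, and in a strong form. After subdivision, a $\Gamma$-rational complex $\sP$ defines a toric scheme $X(\sP)$ over $R$, and its Artin fan $\cA(\sP)=[X(\sP)/T]$ maps to $\cA(\Delta)$. The best behaved subvarieties of $T$ are the \emph{sch\"on} ones~\cite{Tev,LQ}. For these the closure $\sY$ in $X(\sP)$ is proper, the map $\sY\to\cA(\sP)$ is smooth and surjective, and the weight of a maximal cell is the number of points of $\sY$ in the corresponding stratum. All of this structure exists for an arbitrary connected complex. Write $\overline{\sP}$ for the closure of $\sP$ in $N(\Delta)$.

\begin{mainthm}
Let $d\geq1$. Let $\sP$ be a connected $\Gamma$-rational polyhedral complex in $N_\RR$ of dimension at most $d$, with an arbitrary positive integer weight $\omega(\sigma)$ on each $d$-dimensional cell, and let $\Delta$ be any complete fan. After subdividing $\sP$, there exist a projective $R$-scheme $\sY$, with smooth connected generic fiber $Y$ of dimension $d$, and a smooth surjective morphism $\sY\to\cA(\sP)$, such that the induced map
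\[
\varphi:Y^{\an}\to[X(\Delta)^{\an}/T^{\an}_\circ]
\]
has the following properties.
\begin{enumerate}
\item The topological image of $\varphi$ is $\overline{\sP}$.
\item For each $d$-dimensional cell $\sigma$, the stratum of $\sY$ over $\sigma$ consists of $\omega(\sigma)$ reduced points, and $\varphi^{-1}(\sigma^\circ)$ is a disjoint union of $\omega(\sigma)$ polyannuli, each with expansion factor one.
\item The map $\varphi$ has a continuous section over the $1$-skeleton of $\sP$.
\end{enumerate}
If \textup{(3)} is not required, $Y$ can be obtained by successively blowing up points on any prescribed connected $d$-fold with a smooth projective model over $R$, for instance on $\PP^d$.
\end{mainthm}

Thus, in every dimension, all obstructions to realizing a connected complex are obstructions to lifting from the Artin fan to the toric variety. Connectedness is necessary, since $\varphi^{-1}(N_\RR)$ is the analytification of an irreducible variety. The weight of a cell can also be realized as the expansion factor of a single polyannulus, as in~\cite{R1}; see Remark~\ref{rem:expansion}. The case $d=1$ is a mild extension of~\cite{R1}, and the new content lies in dimensions $d\geq2$.

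The curve constructed in~\cite{R1} has a skeleton that maps homeomorphically to $\sP$, so one may hope for a section over all of $\sP$ in (3), or at least for connected fibers. Both hopes fail in every dimension $d\ge2$, even for balanced complexes.

\begin{theorem}\label{thm:sharp}
For every $d\geq2$ there is a balanced $\Gamma$-rational complex $\sP$ of pure dimension $d$ in $\RR^{d+2}$, connected through codimension one and with all weights equal to $1$, with the following property. Let $\Delta$ be a complete fan, let $\sY$ be a proper $R$-scheme whose generic fiber $Y$ is a normal projective variety of any dimension, and let $\sY\to\cA(\Delta)$ be a morphism for which $\varphi$ has image $\overline{\sP}$. Then:
\begin{enumerate}
\item $\varphi$ has no continuous section over the $2$-skeleton of $\sP$;
\item for every polyhedral subset $Q$ of dimension at most $d-2$, the map $\varphi$ has no continuous section over $\sP\setminus Q$, and some fiber over $\sP\setminus Q$ is disconnected.
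\end{enumerate}
\end{theorem}

The Main Theorem provides a section over the $1$-skeleton, and a section over the complement of a subset of codimension one. By Theorem~\ref{thm:sharp}, neither bound can be improved. We do not attempt to characterize the complexes that admit a global section.

Our construction uses deformation theory only for curves. The higher-dimensional cells are created by explicit blowups, after the combinatorial semistable reduction theorem of Adiprasito, Liu, and Temkin~\cite{ALT} has put them in a standard form. Prescribing a dual complex by blowing up is a familiar idea; see~\cite{Kol}, and~\cite{Log} for a single simplex. The obstruction in Theorem~\ref{thm:sharp} differs from Cartwright's, and comes from the divisor at infinity. It is a non-Archimedean version of a weight argument of Deligne~\cite[Section 8.2]{Del}.

\subsection*{Terminology}
Polyhedral complexes are finite and nonempty, and we use the same symbol for a complex and its support. A complex is \emph{$\Gamma$-rational} if its cells are defined by inequalities $\langle u,x\rangle+c\geq0$ with $u\in M$ and $c\in\Gamma$. When $\Gamma=\RR$, this only asks that the slopes be rational. Subdivisions inherit weights, and $\sigma^\circ$ is the relative interior of $\sigma$. A \emph{polyannulus} is the preimage in $(\GG_m^d)^{\an}$ of the interior of a polyhedron in $\RR^d$. If $\varphi$ is given on a polyannulus by $\trop$ followed by an injective integral affine map to $\sigma$, its \emph{expansion factor} there is the index of the image of $\ZZ^d$ in the lattice of vectors of $N$ parallel to $\sigma$.

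\section{Standard cells, Artin fans, and tropicalization}

\subsection{Standard cells}
Let $I=I_0\sqcup I_1\sqcup\dots\sqcup I_r$ be a finite set, with $I_1,\dots,I_r$ nonempty, and let $\gamma_1,\dots,\gamma_r$ be positive elements of $\Gamma$. These data define a \emph{standard cell}
\[
\sigma=\Big\{x\in\RR_{\geq0}^I:\ \sum_{i\in I_j}x_i=\gamma_j\ \text{ for }1\leq j\leq r\Big\},
\]
which is a product of an orthant and dilated unimodular simplices. A $\Gamma$-rational polyhedron in $N_\RR$ is \emph{standard} if there is an affine isomorphism from it to such a cell that identifies the lattices of integral tangent vectors.

We use the following purely combinatorial theorem. When $\Theta$ is a ray, it goes back to~\cite{KKMS}.

\begin{theorem}[{\cite[Theorem 2.7]{ALT}}]\label{thm:ALT}
Let $q:\Sigma\to\Theta$ be a map of rational polyhedral cone complexes. There are subdivisions $\Sigma'$ of $\Sigma$ and $\Theta'$ of $\Theta$, and finite index sublattices $\Lambda_\beta$ of the lattices of the cones $\beta\in\Theta'$, compatible with passing to faces, with the following properties. Each cone $\xi\in\Sigma'$ maps onto a cone $\beta\in\Theta'$. If $\Lambda_\xi$ is the preimage of $\Lambda_\beta$ in the lattice of $\xi$, then $q(\Lambda_\xi)=\Lambda_\beta$, and the cones $\xi$ and $\beta$ are generated by bases of $\Lambda_\xi$ and $\Lambda_\beta$.
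\end{theorem}

\begin{proposition}\label{prop:subdivision}
Let $\sP$ be a $\Gamma$-rational complex and $\Delta$ a complete fan. Then $\sP$ has a subdivision whose cells are standard, each contained in a cone of $\Delta$, and whose recession cones form a fan.
\end{proposition}

\begin{proof}
Choose affine functions $\langle u_l,x\rangle+c_l$, for $1\le l\le s$, with $c_l\in\Gamma$ and with the $u_l\in M$ spanning $M_\RR$, such that every cell of $\sP$ and every cone of $\Delta$ is defined by sign conditions on some of them. Let $\Sigma$ be the fan in $N_\RR\times\RR^s$ cut out by the hyperplanes $\langle u_l,x\rangle+t_l=0$ and $t_l=0$. Apply Theorem~\ref{thm:ALT} to the projection $q$ from $\Sigma$ to the fan of orthants of $\RR^s$, and put $c=(c_1,\dots,c_s)$.

The nonempty slices $\xi\cap q^{-1}(c)$, for $\xi\in\Sigma'$, form a polyhedral decomposition of $N_\RR$. It refines $\Delta$ and contains a subdivision of $\sP$. The recession cone of a slice is the face $\xi\cap\ker q$ of $\xi$, so the recession cones of this subdivision form a fan.

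Let $\beta\in\Theta'$ contain $c$ in its relative interior, and let $b_1,\dots,b_r$ be the basis of $\Lambda_\beta$ generating it. Since $\Gamma$ is divisible, $c=\sum\gamma_jb_j$ with positive $\gamma_j\in\Gamma$. Every slice comes from a cone $\xi$ whose relative interior meets $q^{-1}(c)$, and then $q(\xi)=\beta$. Let $(v_i)_{i\in I}$ be the basis of $\Lambda_\xi$ generating $\xi$. The conclusion of Theorem~\ref{thm:ALT} for the rays of $\xi$ shows that each $q(v_i)$ is $0$ or one of the $b_j$. This partitions $I$, and identifies the slice with a standard cell. The identification respects lattices because $\Lambda_\xi\cap\ker q=N\cap\operatorname{span}(\xi)$.
\end{proof}

For the rest of this section, $\sP$ is a complex with the properties in Proposition~\ref{prop:subdivision}.

\subsection{The Artin fan of a complex}
We regard $T$, $X(\Delta)$, and $\cA(\Delta)$ as objects over $R$. A cell $\sigma$ of $\sP$ defines the affine toric scheme
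\[
U_\sigma=\spec\Big\{\sum a_u\chi^u\in K[M]:\ \nu(a_u)+\langle u,x\rangle\geq0\text{ for all $u$ and all }x\in\sigma\Big\}.
\]
These glue to a flat $R$-scheme $X(\sP)$ with an equivariant map to $X(\Delta)$; see~\cite[Sections 6 and 7]{Gub}. The stack $\cA(\sP)=[X(\sP)/T]$ is covered by the open substacks $\cA(\sigma)=[U_\sigma/T]$.

Present $\sigma$ as a standard cell, choose $\pi_j\in R$ of valuation $\gamma_j$, and put
\[
V_\sigma=\spec R[z_i:i\in I]\Big/\Big(\prod_{i\in I_j}z_i-\pi_j\Big)_{1\le j\le r},\qquad
T_\sigma=\Big\{t\in\GG_m^I:\prod_{i\in I_j}t_i=1,\ 1\le j\le r\Big\}.
\]
A splitting $T\cong T_\sigma\times T'$ gives $U_\sigma\cong V_\sigma\times T'$, so $\cA(\sigma)=[V_\sigma/T_\sigma]$. In particular $\cA(p)=\spec R$ for a vertex $p$. The points of the special fiber of $\cA(\sigma)$ correspond to the faces of $\sigma$. The cell $\sigma$ itself corresponds to the point $o\in V_\sigma(k)$ where all the $z_i$ vanish, and $o$ lies in the closure of every orbit.

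For a morphism $f:\sY\to\cA(\sP)$, the \emph{stratum} $\sY_\sigma$ is the scheme-theoretic preimage of $[o/T_\sigma]$. Smooth morphisms are open. Hence, if $f$ is smooth and $\sY_\sigma$ is nonempty, the image of $f$ contains $\cA(\sigma)$.

A \emph{$\sigma$-configuration} on a flat $R$-scheme $\sU$ is a collection of effective Cartier divisors $(D_i)_{i\in I}$ with
\[
\sum_{i\in I_j}D_i=\dv(\pi_j)\qquad(1\leq j\leq r).
\]
Locally the $D_i$ have equations $z_i$ satisfying the relations of $V_\sigma$, and these are unique up to a unique element of $T_\sigma$. A $\sigma$-configuration therefore determines a morphism $\sU\to\cA(\sigma)$. We call the configuration \emph{smooth}, or \emph{flat}, if this morphism is.

\subsection{Tropicalization}
Let $\sY$ be a proper $R$-scheme with generic fiber $Y$, and let $\sY\to\cA(\Delta)$ be a morphism. As in~\cite{R1}, Raynaud's generic fiber gives a map $\varphi:Y^{\an}\to[X(\Delta)^{\an}/T^{\an}_\circ]$. By~\cite{U}, the space underlying the target is $N(\Delta)$, and the quotient map from $X(\Delta)^{\an}$ is $\trop$.

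We only need the resulting description on points. A point $y\in Y^{\an}$ is represented by a point over a complete algebraically closed extension $L$ of $K$, which extends to the valuation ring $R_L$. The map $\spec R_L\to\cA(\Delta)$ lifts to a point of $X(\Delta)(R_L)$, unique up to $T(R_L)$, and $\varphi(y)$ is its tropicalization. In particular, $\varphi^{-1}(N_\RR)=(Y^\circ)^{\an}$, where $Y^\circ\subset Y$ is the preimage of the open point of $\cA(\Delta)$.

\begin{lemma}\label{lem:trop}
Let $\sY$ be a proper $R$-scheme with connected generic fiber $Y$ of dimension $d$, and let $f:\sY\to\cA(\sP)$ be smooth and surjective. Then $Y$ is smooth and $\varphi$ has image $\overline{\sP}$. For a $d$-dimensional cell $\sigma$, the space $\varphi^{-1}(\sigma^\circ)$ is a disjoint union of polyannuli with expansion factor one, indexed by the points of $\sY_\sigma$.
\end{lemma}

\begin{proof}
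The generic fibers of the $V_\sigma$ are smooth, so $Y$ is smooth, and hence irreducible. A point $t\in T(L)$ extends to $U_\sigma(R_L)$ exactly when $\trop(t)\in\sigma$, and it then reduces to the closed orbit exactly when $\trop(t)\in\sigma^\circ$. By Hensel's lemma, every $R_L$-point of $\cA(\sP)$ lifts along the smooth surjection $f$. Therefore $\varphi((Y^\circ)^{\an})=\sP$. Since $(Y^\circ)^{\an}$ is dense in the compact space $Y^{\an}$, the image of $\varphi$ is $\overline{\sP}$.

If $\dim\sigma=d$, then $\sY_\sigma$ is smooth of dimension zero over $k$, and $\varphi^{-1}(\sigma^\circ)$ consists of the points of $(Y^\circ)^{\an}$ that specialize to it. Near $y\in\sY_\sigma$, lift $f$ to a map $h:\sU\to V_\sigma$. The action map $T_\sigma\times\sU\to V_\sigma$ is a base change of $f$, so it is smooth, and its fiber over $o$ is $T_{\sigma,k}\times\sU_\sigma$. The subscheme $\{1\}\times\sU$ is cut out by $d$ equations whose differentials form a basis of the cotangent space of this fiber at $(1,y)$. Hence $h$ is \'etale at $y$. It follows that $h$ identifies the formal fiber over $y$ with the formal fiber $\{|z_i|<1\}$ over $o$; see~\cite[Lemma 4.4]{Ber99}. The part over $N_\RR$ is the polyannulus $\{0<|z_i|<1\}$, and on it $\varphi$ is given by $x_i=\nu(z_i)$.
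\end{proof}

\begin{remark}
Balancing has a simple meaning in this setting. Let $\tau$ be a cell of dimension $d-1$. The closure of $\sY_\tau$ is a proper curve, possibly disconnected. A character $u$ that is constant on $\tau$ defines a line bundle on this curve, with a rational section whose divisor is $\sum_{\sigma\supsetneq\tau}\langle u,v_{\sigma/\tau}\rangle\,\sY_\sigma$. Here $v_{\sigma/\tau}$ is the primitive direction of $\sigma$ modulo $\tau$. Thus the weights $\#\sY_\sigma$ are balanced at $\tau$ exactly when these bundles have total degree zero. A lift of $\sY\to\cA(\Delta)$ to $X(\Delta)$ would trivialize them.
\end{remark}

\section{Proof of the Main Theorem}

Here is the idea. In view of Theorem~\ref{thm:sharp}, we should not try to build a degeneration whose dual complex is $\sP$. We instead cut $\sP$ open, keeping its $1$-skeleton and letting each higher cell hang from just one of its vertices. The $1$-skeleton is realized by a curve, multiplied by a projective space to reach dimension $d$. A cell hanging from a vertex can be created inside a single residue polydisc. Blowing up sections produces the tangent cone of the cell at that vertex, and blowing up subschemes supported on the special fiber truncates this cone to the cell. Different polydiscs do not interact, so we may attach as many copies of each cell as we like.

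\subsection{Truncating a cell}
Let $\sigma$ be a standard cell. Choose $i\in I_0$, and $a\in I_j$ for some $j\geq1$. Let $\sigma'$ be the standard cell obtained by moving $i$ from $I_0$ to $I_j$, keeping the other data. The next lemma is the geometric counterpart of the piecewise linear map $\sigma\to\sigma'$ given by
\begin{equation}\label{eq:move}
x_i'=\min(x_a,x_i),\qquad x_a'=x_a-\min(x_a,x_i),\qquad x_l'=x_l\quad(l\neq a,i).
\end{equation}

\begin{lemma}\label{lem:move}
Let $(D_l)_{l\in I}$ be a smooth (resp.\ flat) $\sigma$-configuration on $\sU$. Let $b:\sU'\to\sU$ be the blowup of the scheme $D_a\cap D_i$, with exceptional divisor $F$. Then
\[
D_i'=F,\qquad D_a'=b^*D_a-F,\qquad D_l'=b^*D_l\quad(l\neq a,i)
\]
is a smooth (resp.\ flat) $\sigma'$-configuration on $\sU'$, and $b$ induces an isomorphism $\sU'_{\sigma'}\to\sU_\sigma$.
\end{lemma}

\begin{proof}
Let $W$ be the blowup of $V_\sigma$ along the invariant ideal $(z_a,z_i)$. Blowing up commutes with flat base change, so $\sU'=\sU\times_{\cA(\sigma)}[W/T_\sigma]$, and the divisors $D_l'$ are pulled back from $[W/T_\sigma]$. It suffices to show that the $\sigma'$-configuration on $W$ is smooth, and that $W_{\sigma'}$ maps isomorphically to $o$.

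The function $z_a$ is a nonzerodivisor and $z_i$ is a free variable, so they form a regular sequence. Hence $W$ has the following two charts.

On the first chart, $z_a=z_a'z_i$. Substituting this in the $j$-th relation identifies the chart with $V_{\sigma'}$, with $z_l'=z_l$ for $l\neq a$. The $D_l'$ are its coordinate divisors. The map to $\cA(\sigma')$ is therefore the quotient map, which is smooth. The stratum of $\sigma'$ is the origin, and it maps isomorphically to $o$.

On the second chart, $z_i=z_aw$ for a free variable $w$. Here $D_a'$ is empty and $D_i'=\dv(z_a)$, so the chart does not meet $W_{\sigma'}$. Setting $z_a'=1$ and $z_i'=z_a$ identifies the chart with $\Aff^1\times S$, where $S=\{z_a'=1\}\subset V_{\sigma'}$, and the map to $\cA(\sigma')$ factors through the projection to $S$. The cocharacter of $T_{\sigma'}$ with $(t_a,t_i)=(\lambda,\lambda^{-1})$ gives an isomorphism from $\GG_m\times S$ to the open subset of $V_{\sigma'}$ where $z_a'$ is invertible. Hence $S\to\cA(\sigma')$ is smooth.
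\end{proof}

\subsection{Step I: The $1$-skeleton}
Subdivide $\sP$ as in Proposition~\ref{prop:subdivision}, and let $G$ be its $1$-skeleton, including the unbounded edges. Every standard cell has a nonempty connected $1$-skeleton, so $G$ is connected. If $d=1$, replace each edge $e$ of $G$ by $\omega(e)$ parallel copies. We realize $G$ by a variant of the construction in~\cite{R1} that works over $R$.

Form a nodal curve over $k$ with a component $C_p\cong\PP^1$ for each vertex $p$ of $G$, a node for each bounded edge, and a marked point for each unbounded edge. Add auxiliary marked points to make it stable. The stack of stable pointed curves is smooth over $\ZZ$, and the smoothing parameters of the nodes are part of a system of \'etale coordinates on it~\cite{DM,Kn}. By Hensel's lemma, our curve lifts to a projective pointed curve $\sC$ over $R$ that has the form $z_1z_2=\pi_e$ \'etale locally at the node of each bounded edge $e$, where $\nu(\pi_e)$ is the lattice length of $e$. Its generic fiber $C$ is smooth and connected. Forget the auxiliary points.

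Let $\sC^\circ$ be the complement of the nodes and the marked sections. The union of the substacks $\cA(p)$ is a scheme, consisting of copies of $\spec R$ glued along $\spec K$. There is a unique $R$-morphism from $\sC^\circ$ to this union that sends $C_p\cap\sC^\circ$ into $\cA(p)$ for every $p$, and it is smooth. We extend it over the remaining points by $e$-configurations.

Near the marked section of an unbounded edge $e$, take the section itself. Near the node of a bounded edge $e$ with endpoints $p,p'$, choose an \'etale chart as above that has only one point over the node, and on whose special fiber $z_1$ and $z_2$ cut out the preimages of $C_p$ and $C_{p'}$. Away from the node, $\dv(z_1)$ equals $\dv(\pi_e)$ along $C_p$ and is empty along $C_{p'}$, and symmetrically for $\dv(z_2)$. These two divisors therefore descend to a Zariski neighborhood of the node.

In both cases we obtain a smooth $e$-configuration whose morphism agrees with the one on $\sC^\circ$. After shrinking the neighborhoods, all overlaps lie in $\sC^\circ$, where the target is a scheme, so the morphisms glue. Composing with a projection gives a smooth morphism
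\[
f_0:\sY_0=\sC\times_R\PP^{d-1}_R\longrightarrow\cA(\sP).
\]
Its nonempty strata are those of the vertices and edges. If $d=1$, it is surjective and the stratum of $e$ has $\omega(e)$ points.

\subsection{Step II: Attaching a cone}
In this step and the next, let $\sY$ be any projective $R$-scheme with connected generic fiber of dimension $d$, and let $f:\sY\to\cA(\sP)$ be smooth. Let $\sigma$ be a cell of dimension $m\geq1$, and let $p$ be a vertex of $\sigma$ with $\sY_p\neq\varnothing$. The open set $\sU=f^{-1}(\cA(p))$ is smooth over $R$ of relative dimension $d$, with special fiber $\sY_p$. By Hensel's lemma there is a section of $\sU\to\spec R$ through any closed point of $\sY_p$. Fix such a section $Z$. It is closed in $\sY$.

Blow up $Z$, and call the exceptional divisor $E_1\cong\PP^{d-1}_R$. Having constructed $E_1,\dots,E_l$ with $l<m$, blow up a section contained in $E_1\cap\dots\cap E_l$. Call the new exceptional divisor $E_{l+1}$, and keep the old names for strict transforms. At each stage the divisors have simple normal crossings relative to $R$, and $E_1,\dots,E_l$ cut independent hyperplanes on $E_{l+1}\cong\PP^{d-1}_R$. Since $m\leq d$, the construction can be continued to the end. We obtain a projective scheme $\widetilde{\sY}$ in which the preimage $\widetilde{\sU}$ of $\sU$ is smooth over $R$, the preimage of $Z$ is supported on $E_1\cup\dots\cup E_m$, and
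\[
E_1\cap\dots\cap E_m\cong\PP^{d-m}_R.
\]

Present $\sigma$ as a standard cell. The vertex $p$ selects an element $a_j\in I_j$ for each $j\geq1$: at $p$ we have $x_{a_j}=\gamma_j$, and all other coordinates vanish. Label the remaining elements of $I$ by $1,\dots,m$. Let $\sigma_0$ be the standard cell with the same $\gamma_j$ and with the partition
\[
I=\{1,\dots,m\}\sqcup\{a_1\}\sqcup\dots\sqcup\{a_r\}.
\]
This is the tangent cone of $\sigma$ at $p$, and $\cA(\sigma_0)=[\Aff^m_R/\GG_m^m]$. The divisors $D_l=E_l$ and $D_{a_j}=\dv(\pi_j)$ form a $\sigma_0$-configuration on $\widetilde{\sU}$. It is smooth because the $E_l$ have relative simple normal crossings, and $\widetilde{\sU}_{\sigma_0}\cong\PP^{d-m}_k$.

\subsection{Step III: From the cone to the cell}
For each $j\geq1$ and each $i\in I_j\setminus\{a_j\}$ in turn, apply Lemma~\ref{lem:move} to the pair $(a_j,i)$. This transforms $\sigma_0$ into $\sigma$. At the moment when $i$ is moved, $D_i$ is the pullback of $E_i$. The center of the blowup is thus a finitely presented closed subscheme of the whole projective scheme, lying over $Z$. It is supported on the special fiber, because $D_{a_j}\leq\dv(\pi_j)$.

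We obtain a projective $R$-scheme $\sY'$ with the same generic fiber as $\widetilde{\sY}$, and a map $\sY'\to\sY$ that is an isomorphism over $\sY\setminus Z$. The preimage $\sU'$ of $\sU$ carries a smooth $\sigma$-configuration with $\sU'_\sigma\cong\PP^{d-m}_k$.

Over $\sU\setminus Z$ the divisors $D_1,\dots,D_m$ are still empty. There the morphism $\sU'\to\cA(\sigma)$ factors through the open substack $\cA(p)=\spec R$, and so it agrees with $f$. We may therefore glue it to $f|_{\sY\setminus Z}$, to get a smooth morphism $f':\sY'\to\cA(\sP)$. The section $Z$ meets no stratum other than $\sY_p$, and its preimage maps into $\cA(\sigma)$. Hence
\begin{equation}\label{eq:strata}
\sY'_\sigma\cong\sY_\sigma\sqcup\PP^{d-m}_k,\qquad\sY'_\tau\cong\sY_\tau\quad\text{if $\tau$ is not a face of $\sigma$}.
\end{equation}
In particular, the image of $f'$ is the union of the image of $f$ and $\cA(\sigma)$. We say that $f'$ is obtained by \emph{attaching $\sigma$ along $Z$}. On the generic fiber, the operation is a sequence of $m$ blowups of points.

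\subsection{Step IV: Assembling the model}
If $d=1$, take $\sY=\sY_0$. If $d\geq2$, list each cell of dimension strictly between $1$ and $d$ once, and each $d$-dimensional cell $\sigma$ exactly $\omega(\sigma)$ times. For each entry, choose a vertex $p$ of the cell and a section of $f_0^{-1}(\cA(p))$. The vertex strata have infinitely many closed points, so the sections can be taken pairwise disjoint. Starting from $\sY_0$, attach the cells along these sections one after another.

The result is a projective $R$-scheme $\sY$, with connected generic fiber $Y$ of dimension $d$, and a smooth morphism $f:\sY\to\cA(\sP)$. Its image contains every $\cA(\sigma)$, so it is surjective. A $d$-dimensional cell $\sigma$ is not a face of any other cell, and for $d\geq2$ its stratum in $\sY_0$ is empty. By~\eqref{eq:strata}, the stratum $\sY_\sigma$ consists of exactly $\omega(\sigma)$ reduced points.

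For the last assertion of the theorem, replace $\sY_0$ by the given smooth projective model, mapping to $\cA(p)=\spec R$ for one vertex $p$. Since $\sP$ is connected, its maximal cells of positive dimension can be ordered so that the first contains $p$ and each later one shares a vertex with an earlier one. Attach them in this order, using $\omega(\sigma)$ copies when $\dim\sigma=d$. The conclusions of the previous paragraph hold again.

\subsection{Step V: The tropicalization and its section}
For either model, Lemma~\ref{lem:trop} shows that $Y$ is smooth and that (1) and (2) hold. It remains to prove (3) for the model built from $\sC\times\PP^{d-1}$.

The skeleton of the pointed model $\sC$ is a copy of $G$ in $C^{\an}$~\cite{BPR}. Its vertex $p$ specializes to the generic point of $C_p$, and its open edges are the skeleta of the annuli and punctured discs over the nodes and marked points. By the construction in Step I, tropicalization restricts on it to the natural map $G\to\sP$. Choosing one copy of each edge gives a section over the $1$-skeleton. This settles the case $d=1$.

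If $d\geq2$, compose this section with the continuous map $C^{\an}\to(C\times\PP^{d-1})^{\an}$ that takes the Gauss point in each fiber. The resulting points specialize to points of $\sY_0$ lying over the generic point of $\PP^{d-1}_k$. These are not closed, so they avoid the finitely many sections chosen in Step IV. Away from those sections, $\sY\to\sY_0$ is an isomorphism and $f$ agrees with $f_0$. The section therefore lifts to a continuous section of $\varphi$. \qed

\begin{remark}\label{rem:expansion}
If smoothness of $\sY\to\cA(\sP)$ is not required, one can arrange that $\varphi^{-1}(\sigma^\circ)$ is a single polyannulus with expansion factor $\omega(\sigma)$. For $d\geq2$, attach each $d$-dimensional cell only once, and use $D_1=\omega(\sigma)E_1$ in Step II. This configuration is flat, so Lemma~\ref{lem:move} still applies, and the generic fiber is still obtained by blowing up points. The preimage of the interior of $\sigma'$ under~\eqref{eq:move} is the part of the interior of $\sigma$ where $x_i<x_a$, and there the map is a unimodular affine isomorphism. Hence $\varphi^{-1}(\sigma^\circ)$ is a polyannulus in the residue polydisc of $E_1\cap\dots\cap E_d$. If $y_l$ is a local equation of $E_l$, then $\varphi$ is given on it by $(\omega(\sigma)\nu(y_1),\nu(y_2),\dots,\nu(y_d))$. For $d=1$, use an $\omega(e)$-th root of $\pi_e$ as smoothing parameter and multiply the divisors of Step I by $\omega(e)$, instead of repeating edges. This recovers the curve of~\cite{R1}.
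\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

A \emph{$\ZZ$-cover} of a topological space is a principal bundle for the discrete group $\ZZ$. We show that the divisor at infinity in $Y$ cannot carry a cover that is trivial on each component without being trivial on their union. We then write down a complex that would force such a cover.

\subsection{Covers of a reducible subvariety}

\begin{lemma}\label{lem:cover}
Let $Y$ be a normal projective variety over $K$, and let $D\subset Y$ be a reduced closed subscheme with irreducible components $D_i$. A $\ZZ$-cover of $Y^{\an}$ that is trivial over every $D_i^{\an}$ is trivial over $D^{\an}$.
\end{lemma}

\begin{proof}
We may assume that $D$ is connected. For $\lambda\in K^\times$, the analytic functions $g$ on the cover with $g(x+1)=\lambda g(x)$ are the sections of a line bundle $L_\lambda$ on $Y^{\an}$. It is algebraic by GAGA~\cite[Section 3.4]{Ber90}, and it is trivial on each $D_i$. The map $\lambda\mapsto L_\lambda$ is a homomorphism $K^\times\to\Pic(Y)$.

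Since $Y$ is normal and projective, $\Pic^0_Y$ is proper~\cite{Kl}. The bundles in it that are trivial on every $D_i$ form a closed subgroup. Let $A$ be the reduced identity component of this subgroup, which is an abelian variety. The group $K^\times$ is divisible, whereas the N\'eron--Severi group of $Y$ and the component group of the subgroup are finitely generated. Hence every $L_\lambda$ lies in $A(K)$.

Fix $y_0\in D(K)$, and let $\mathscr L$ be the Poincar\'e bundle on $A\times Y$, trivialized along $A\times\{y_0\}$ and $\{0\}\times Y$. By the seesaw theorem~\cite[Section 5]{Mum}, its restriction to $A\times D_i$ is pulled back from $A$. This restriction is therefore trivial if $y_0\in D_i$, and then for all $i$ because $D$ is connected. Choose trivializing sections $s_i$ equal to $1$ on $\{0\}\times D_i$. The function $s_i/s_j$ on $A\times(D_i\cap D_j)$ is constant along $A$, so it equals $1$.

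Now fix $\lambda$ with $\nu(\lambda)\neq0$. Restricting the $s_i$, we obtain trivializations of $L_\lambda$ on the $D_i$ that agree on overlaps. View them as functions on the cover. Their valuations, divided by $\nu(\lambda)$, glue to a continuous real function $h$ on the preimage of $D^{\an}$, with $h(x+1)=h(x)+1$. The preimage of $D_i^{\an}$ is a disjoint union of copies of this proper, reduced, connected space, and $h$ is constant on each copy. These copies form a locally finite closed cover, so $h$ is locally constant. The locus $0\leq h<1$ is then open and closed, and meets each fiber once. It gives a section over $D^{\an}$.
\end{proof}

\subsection{Five planes}
Fix a positive $\gamma\in\Gamma$, and label the vertices $0,\gamma e_1,\dots,\gamma e_4$ of a simplex in $\RR^4$ as $p_i$, for $i\in\ZZ/5$. Let $\Pi_i$ be the affine plane through $p_{i-1},p_i,p_{i+1}$, and let $\Pi=\bigcup_i\Pi_i$. These are the planes spanned by the triangles of the five-vertex M\"obius band. The intersection $\Pi_i\cap\Pi_{i+1}$ is the line through $p_i$ and $p_{i+1}$, while $\Pi_i\cap\Pi_{i+2}=\{p_{i+1}\}$. Put
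\[
\sP=\Pi\times\RR^{d-2},
\]
with weights $1$ and a $\Gamma$-rational polyhedral structure in which $\Pi\times\{0\}$ is a subcomplex. As a union of affine subspaces, $\sP$ is balanced. It is connected through codimension one.

Let $\Delta_0$ be the projective fan in $\RR^4$ cut out by the five linear hyperplanes parallel to the facets of the simplex, and take closures in $N(\Delta_0)$. Let $H_i$ be the linear subspace parallel to $\Pi_i$. It is the common kernel of two of the five linear forms. If a cone $\kappa\in\Delta_0$ is not contained in $H_i$, one of these two forms tends to $\pm\infty$ on approaching the stratum of $\kappa$, although it is constant on $\Pi_i$. So $\overline\Pi_i$ can meet the stratum of $\kappa$ only if $\kappa\subset H_i$. Since $H_i\cap H_{i+2}=0$, we conclude:
\begin{itemize}
\item[($*$)] for each ray $\rho$ of $\Delta_0$, the closure of the stratum of $\rho$ meets at most two of the $\overline\Pi_i$, and if it meets two then they are consecutive.
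\end{itemize}

It follows that for every $x\in\overline\Pi$, the indices $i$ with $x\in\overline\Pi_i$ form a cyclic interval with at most three elements. In the disjoint union $\bigsqcup_{j\in\ZZ}\overline\Pi_{j\bmod5}\times\{j\}$, identify $(x,j)$ with $(x,j')$ whenever $|j-j'|\leq2$. By the previous sentence, this is an equivalence relation. The quotient $\widetilde\Pi$ is a $\ZZ$-cover of $\overline\Pi$, with the generator acting by $j\mapsto j+5$. It is trivial over each $\overline\Pi_i\cup\overline\Pi_{i+1}$. It has nonzero monodromy along any loop formed by concatenating five paths that lie in $\Pi_1,\dots,\Pi_5$, in this order.

\subsection{Triviality near infinity}
Let $\sY\to\cA(\Delta)$ be as in the theorem, and let $\mathrm{pr}:\RR^{d+2}\to\RR^4$ be the projection. Let $\Delta_1$ be the common refinement of $\Delta$ and $\mathrm{pr}^{-1}(\Delta_0)$. It is a projective subdivision of $\Delta$. So $\sY\times_{\cA(\Delta)}\cA(\Delta_1)$ is projective over $\sY$, is unchanged over $Y^\circ$, and maps to $\cA(\Delta_0)$. Let $Y'$ be the normalization of the closure of $Y^\circ$ in its generic fiber. Then $Y'$ is a normal projective variety containing $Y^\circ$, and we obtain a continuous map
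\[
\psi:(Y')^{\an}\to N(\Delta_0)
\]
that extends $\mathrm{pr}\circ\varphi$ on $(Y^\circ)^{\an}$. By density, its image lies in $\overline\Pi$.

Let $D\subset Y'$ be the reduced preimage of the boundary of $\cA(\Delta_0)$, so that $D^{\an}=\psi^{-1}(\overline\Pi\setminus\Pi)$. Each irreducible component of $D$ maps into the divisor of some ray of $\Delta_0$. By ($*$), the cover $\psi^*\widetilde\Pi$ is trivial over each component. By Lemma~\ref{lem:cover}, it is trivial over $D^{\an}$.

A section of a cover over a closed subset of a compact Hausdorff space extends to an open neighborhood. The complement of such a neighborhood of $D^{\an}$ has compact image in $\RR^4$. Hence there is a closed ball $B\subset\RR^4$ such that, writing $\sP_B=(\Pi\setminus B)\times\RR^{d-2}$,
\begin{equation}\label{eq:trivial}
\text{the pullback of $\widetilde\Pi$ to $\varphi^{-1}(\sP_B)$ is trivial.}
\end{equation}

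\subsection{Conclusion}
Let $\ell\subset\sP_B$ be the image of a loop along which $\mathrm{pr}^*\widetilde\Pi$ has nonzero monodromy. If $\varphi$ had a continuous section over $\ell$, then~\eqref{eq:trivial} would trivialize the cover over $\ell$, which is impossible. Suppose instead that all fibers of $\varphi$ over $\ell$ are connected. By~\eqref{eq:trivial}, the map $\varphi^{-1}(\ell)\to\ell$ lifts continuously to $\mathrm{pr}^*\widetilde\Pi$, and the lift is constant on these fibers. A continuous surjection of compact Hausdorff spaces is a quotient map, so the lift descends to a section of the cover over $\ell$. This is again impossible.

It remains to choose the loop. Each $\Pi_i\setminus B$ is path connected, and each line $\Pi_i\cap\Pi_{i+1}$ has points outside $B$. So there is a suitable loop in $(\Pi\setminus B)\times\{0\}$, which lies in the $2$-skeleton of $\sP$ and of all its subdivisions. This proves (1).

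Given $Q$ of dimension at most $d-2$, choose a point outside $Q$ in each of the $(d-1)$-dimensional sets $((\Pi_i\cap\Pi_{i+1})\setminus B)\times\RR^{d-2}$. The connected $d$-manifold $(\Pi_i\setminus B)\times\RR^{d-2}$ remains path connected after $Q$ is removed. Joining the five points in order gives a suitable loop in $\sP_B\setminus Q$. This proves (2). \qed

\end{document}
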